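\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\title{Beurling--Malliavin theory for sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider real exponential sums with frequencies in a symmetric discrete set $\Lambda\subset\R$. We prove that all of them change sign on every interval of some fixed length if and only if $0\notin\Lambda$ and the Beurling--Malliavin density $D(\Lambda)$ is finite. For high frequencies the critical length is $2\pi D(\Lambda)$. The main step is to show that Beurling--Malliavin multipliers can be chosen positive definite. As an application, we obtain a uniform pointwise oscillation time for every hinged plate of finite area.
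\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Oscillation of exponential sums}
Let $\Lambda\subset\C$ be a discrete set, that is, a set without finite limit points. We call it \emph{symmetric} if it is invariant under $\lambda\mapsto-\bar\lambda$. Denote by $\TT(\Lambda)$ the space of real-valued finite sums
$$P(t)=\sum_{\lambda\in\Lambda}c_\lambda e^{i\lambda t},\qquad t\in\R.$$
The \emph{oscillation length} of $\Lambda$ is
$$T(\Lambda)=\sup\{|I|:\ \text{some non-zero } P\in\TT(\Lambda)\text{ is non-negative on the interval } I\},$$
with $T(\emptyset)=0$. The uniform oscillation problem asks for which $\Lambda\subset\R$ this length is finite. In mechanical terms, $\Lambda$ is the spectrum of a vibrating body, and one wants to know how long a point of the body can stay on one side of its rest position.

The problem goes back to Haraux and Komornik \cite{HK}. They showed that $T(\Lambda)$ does not exceed the sum of the periods, so that
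\begin{equation}\label{HK}
\sum_{\lambda\in\Lambda}\frac1{|\lambda|}<\infty\qquad\Rightarrow\qquad T(\Lambda)<\infty,
\end{equation}
and that uniform pointwise oscillation fails for rectangular membranes. See \cite{KO} for estimates of the same kind on the torus, \cite{CH}, \cite{H1} for strings and beams, and \cite[Section 2]{H2} for a survey. Recently Haraux obtained the bound $3\pi/\gamma$ under an Ingham type condition with gap $\gamma$ \cite{H3}, and the bound $2\pi$ for frequencies quadratically close to the integers \cite{H4}. These are sufficient conditions. We give a condition that is necessary and sufficient.

\subsection{Effective density}
A family of disjoint bounded intervals $l\subset\R$ is \emph{long} if
$$\sum\frac{|l|^2}{1+\dist(0,l)^2}=\infty .$$
The effective, or Beurling--Malliavin, density $D(\Lambda)$ of a real sequence is the supremum of those $d\ge0$ for which the inequality $\#(\Lambda\cap l)\ge d|l|$ holds on some long family. Let $R(\Lambda)$ be the supremum of those $a\ge0$ for which the functions $e^{i\lambda t}$, $\lambda\in\Lambda$, span $L^2(-a,a)$. Beurling and Malliavin \cite{BM2} proved that
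\begin{equation}\label{BM}
R(\Lambda)=\pi D(\Lambda),\qquad(\Lambda\subset\R).
\end{equation}

Let $s(\Lambda,I)$ denote the least number of sign changes that a non-zero $P\in\TT(\Lambda)$ can have on a bounded interval $I$, with $s(\emptyset,I)=\infty$. We also write
$$\Lambda_r=\{\lambda\in\Lambda:\ |\lambda|>r\}.$$

\begin{thmA}
Let $\Lambda\subset\R$ be a symmetric discrete set.

\smallskip\noindent
(i) $T(\Lambda)<\infty$ if and only if $0\notin\Lambda$ and $D(\Lambda)<\infty$.

\smallskip\noindent
(ii) If $|I|<2\pi D(\Lambda)$, then $s(\Lambda_r,I)=0$ for all $r$. If $|I|>2\pi D(\Lambda)$, then $s(\Lambda_r,I)\to\infty$ as $r\to\infty$. In particular,
$$\lim_{r\to\infty}T(\Lambda_r)=2\pi D(\Lambda).$$
\end{thmA}

No separation of the frequencies is assumed. The limit in the last formula cannot be omitted: the set $\{\pm\lambda\}$ has density zero and oscillation length $\pi/|\lambda|$. Part (ii) is a non-harmonic relative of the Sturm--Hurwitz theorem. Unlike the theorem of Eremenko and Novikov \cite{EN}, which concerns the asymptotic density of sign changes of one function, it deals with a fixed interval and is uniform in $P$.

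\subsection{Positive definite multipliers}
We use the Fourier transform $\hat f(z)=\int e^{izt}f(t)\,dt$. If $D(\Lambda)<\infty$, then \eqref{BM} provides a compactly supported $f\ne0$ with $\hat f=0$ on $\Lambda$. To force sign changes we need a \emph{positive} $f$. It turns out that at high frequencies positivity costs only an arbitrarily small increase of the support.

\begin{thmB}
Let $f\neq0$ be a real distribution supported in $[-a,a]$, and let $b>a$. There is a function $\phi\in C^\infty(\R)$, positive on $(-b,b)$ and zero elsewhere, such that
$$|\hat\phi(x)|\le|\hat f(x)|\qquad\text{for all sufficiently large } |x|,\ x\in\R.$$
\end{thmB}

Suppose that $W\ge1$, that $\log W$ is uniformly continuous on $\R$, and that $\int(1+x^2)^{-1}\log W\,dx<\infty$. The multiplier theorem \cite{BM1} states that $W\hat g$ is bounded for some non-zero measures $g$ supported in arbitrarily small neighborhoods of $0$. Applying Theorem B to $f=g*\bar g$, we get the following.

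\begin{cor}
For every such $W$ there are smooth probability densities $\phi$ with arbitrarily small support such that $W\hat\phi$ is bounded on $\R$.
\end{cor}

If $W$ is even and increasing on $\R_+$, the classical products of sinc functions already have this property, see \cite{Koo}. The content of the corollary lies in the case of oscillating weights.

\subsection{Complex frequencies}
Denote
$$\Gamma_c=\{z\in\C:\ |\Re z|\le c|\Im z|\},\qquad(0<c\le1).$$

\begin{thmC}
Let $\Lambda\subset\C\setminus i\R$ be a symmetric discrete set such that
\begin{equation}\label{sector}
\sum_{\lambda\in\Lambda\cap\Gamma_c}\frac1{|\Re\lambda|}<\infty
\end{equation}
for some $c$. The following are equivalent:

\smallskip\noindent
(a) $T(\Lambda)<\infty$;

\noindent
(b) $R(\Lambda)<\infty$;

\noindent
(c) $\hat\mu=0$ on $\Lambda$ for some compactly supported probability measure $\mu$.

\smallskip\noindent
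Moreover, $T(\Lambda_r)\to2R(\Lambda)$ as $r\to\infty$.
\end{thmC}

Condition \eqref{sector} cannot be dropped, see Section 4.4. The closest earlier result that we know is due to Katkova and Vishnyakova \cite{KV}. They characterized the zero sets of entire Laplace transforms of positive measures on a \emph{half-line}, assuming that the zeros avoid an angle.

\subsection{Vibrating plates}
Let $\Omega\subset\R^2$ be a non-empty open set of finite area, and let $H=-\Delta$ be the Dirichlet Laplacian in $\Omega$. Denote by $\Sigma(\Omega)$ the sequence of its eigenvalues, repeated according to multiplicity.

\begin{thmD}
$D(\Sigma(\Omega))=|\Omega|/4\pi$.
\end{thmD}

For regular domains this follows from Weyl's law with a power remainder, and the density was used by Haraux and Jaffard \cite{HJ} in the control theory of plates. Here nothing is assumed about $\partial\Omega$.

The motion of a hinged plate is described by
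\begin{equation}\label{plate}
u_{tt}+H^2u=0,\qquad u(0)\in\operatorname{Dom}H,\quad u_t(0)\in L^2(\Omega).
\end{equation}
Its frequencies are $\pm\Sigma(\Omega)$. In general they satisfy neither \eqref{HK} nor a gap condition.

\begin{cor}
There is $T=T_\Omega<\infty$ such that for every real solution of \eqref{plate} and every $x\in\Omega$, the function $u(\cdot,x)$ either vanishes identically or takes both signs on every interval of length $T$. For each $T>|\Omega|/2$ there is $r$ such that the same holds for all solutions that involve only eigenvalues greater than $r$.
\end{cor}

\subsection{Plan of the proof}
Starting with a real compactly supported function $f$, we construct a positive function whose Fourier transform keeps all but finitely many real zeros of $\hat f$.

\smallskip\noindent
(1) \emph{Endpoints}: after the zeros of $\hat f$ in $\Gamma_c$ are removed, a short convolution gives $f$ a constant sign near an end of its support; Section 2.

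\smallskip\noindent
(2) \emph{Interior}: away from the ends, any finite pattern of signs can be produced by giving up finitely many zeros; Section 3.

\smallskip\noindent
(3) \emph{Lost zeros}: these are restored by explicit positive factors, and Theorems A--C follow; Section 4.

\smallskip\noindent
(4) \emph{Plates}: Weyl's law holds with a remainder that is summable over the scales; Section 5.

\smallskip
We write $A\lesssim B$ if $A\le CB$ with a constant independent of the running variables, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\section{Positivity near an endpoint}

\subsection{Admissible functions}
A real function $f\in C_c^\infty(\R)$ will be called \emph{admissible} if $\hat f$ has no zeros in $\Gamma_c$ for some $c$. In particular, $\int f\ne0$. This property is preserved by translations and by the reflection $t\mapsto-t$.

\begin{lem}
Let $f\ne0$ be a real smooth function supported in $[-a,a]$, and let $0<c\le1$. There is an admissible $f_1$ supported in $[-a,a]$ such that $\hat f_1$ has the same zeros as $\hat f$ outside $\Gamma_c$, and $|\hat f_1(x)|\le|\hat f(x)|$ for real $|x|\ge1$.
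\end{lem}

\begin{proof}
Let $m\ge0$ be the order of $\hat f$ at the origin, and let $z_n$ be its other zeros in $\Gamma_c$. The Blaschke condition gives $\sum|z_n|^{-1}<\infty$. Hence
$$B(z)=(iz)^m\prod(1-z/z_n)$$
has zero exponential type, and $B(-\bar z)=\overline{B(z)}$. Let $x\in\R$. A purely imaginary zero gives $|1-x/z_n|\ge1$. The other zeros come in pairs $z_n,-\bar z_n$, and a pair contributes $|1-x^2/z_n^2|\ge1$, because $\Re z_n^{-2}\le0$. Thus $|B(x)|\ge|x|^m$.

Division by a function of zero type does not increase the type, see \cite{Le}. By the Paley--Wiener theorem, $\hat f/B=\hat f_1$ with $f_1$ as required.
\end{proof}

\subsection{Smoothing to a constant sign}

\begin{prop}
Let $f$ be admissible, with $\min\supp f=0$ and $\int f>0$. For every $\epsilon>0$ there is a finite positive measure $\nu$ on $[0,\epsilon]$ such that $f*\nu>0$ on some interval $(0,\delta)$.
\end{prop}

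We may assume $\|f\|_1\le1$. The Laplace transform
$$L(w)=\int e^{-wt}f(t)\,dt$$
is then bounded by $1$ in the right halfplane. It is positive on $\R$ and has no zeros with $|\Im w|\le c|\Re w|$. The next lemma, proved in Section 2.3, controls $L$ on vertical lines by a \emph{monotone} majorant, however irregular $|\hat f|$ may be on $\R$.

\begin{lem}
We have $L'(r)/L(r)\to0$ as $r\to+\infty$. There is a positive increasing function $\omega$ with $\int_1^\infty\rho^{-2}\omega(\rho)\,d\rho<\infty$ such that for $r\ge1$,
\begin{equation}\label{local}
\log\frac{L(r+ix)}{L(r)}=ix\frac{L'(r)}{L(r)}+O\left(\frac{\omega(r)x^2}{r^2}\right),\qquad|x|\le\frac{cr}2,
\end{equation}
and
\begin{equation}\label{global}
\log\left|\frac{L(r+ix)}{L(r)}\right|\lesssim\frac{\omega(\rho)x^2}{\rho^2},\qquad x\in\R,\quad\rho:=\max(r,|x|).
\end{equation}
\end{lem}

\begin{proof}[Proof of the proposition]
We use the saddle point method for infinite convolutions of exponential densities, as in Hirschman and Widder \cite{HW}. The lemma allows us to treat $f$ as a perturbation.

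Choose a sequence $s_k\ge1$ whose counting function $n(\rho)=\#\{k:s_k\le\rho\}$ satisfies
$$\sum\frac1{s_k}<\infty,\qquad\frac{n(\rho)}{1+\omega(\rho)}\to\infty\quad(\rho\to\infty).$$
For instance, let $n$ be the integer part of $\kappa\cdot(1+\omega)$, where $\kappa$ increases to infinity sufficiently slowly. Let $X_k$ be independent standard exponential random variables, and let $\nu_0$ be the law of $\sum X_k/s_k$. Its Laplace transform is
$$G(w)=\prod(1+w/s_k)^{-1}.$$
It is enough to show that $h=f*\nu_0$ is positive on some interval $(0,\delta)$. Indeed, if $\nu$ is the restriction of $\nu_0$ to $[0,\epsilon]$, then $f*\nu=h$ on $[0,\epsilon]$.

Denote
$$y_k=\frac1{r+s_k},\qquad b^2=\sum y_k^2,\qquad t(r)=\sum y_k-\frac{L'(r)}{L(r)}.$$
The function $t(r)$ is continuous and tends to $0$ as $r\to\infty$. Also,
\begin{equation}\label{var}
r^2b^2\ge n(r)/4\to\infty.
\end{equation}
By Fourier inversion,
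\begin{equation}\label{inv}
h(t(r))=\frac{e^{rt(r)}L(r)G(r)}{2\pi b}\int_\R\Phi_r(\xi)\,d\xi,
\end{equation}
where
$$\Phi_r(\xi)=e^{ixt(r)}\,\frac{L(r+ix)}{L(r)}\,\prod\frac1{1+ixy_k},\qquad x=\frac\xi b.$$
For fixed $\xi$ we have $x/r\to0$. Using \eqref{local}, \eqref{var} and $y_k\le1/r$, we get
$$\log\Phi_r(\xi)=-\frac{\xi^2}2+O\left(\frac{|\xi|^3}{rb}\right)+O\left(\frac{\omega(r)\xi^2}{n(r)}\right)\to-\frac{\xi^2}2 .$$

Next we find an integrable majorant. With $\rho=\max(r,|x|)$, the terms with $s_k\le\rho$ give
$$\sum\log(1+x^2y_k^2)\ge n(\rho)\log\left(1+\frac{x^2}{4\rho^2}\right)\gtrsim\frac{n(\rho)x^2}{\rho^2}.$$
Comparing this with \eqref{global}, we see that for large $r$ and all $\xi$,
$$|\Phi_r(\xi)|\le\prod(1+p_k\xi^2)^{-1/4},\qquad p_k:=y_k^2/b^2.$$
Here $\sum p_k=1$, and $p_k\le1/4$ for large $r$ by \eqref{var}. Concavity of the logarithm gives $\log(1+p_k\xi^2)\ge4p_k\log(1+\xi^2/4)$, so
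$$|\Phi_r(\xi)|\le(1+\xi^2/4)^{-1}.$$

The integral in \eqref{inv} therefore tends to $\sqrt{2\pi}$, and $h(t(r))>0$ for all $r\ge r_0$. Since $h=0$ on $(-\infty,0]$, this implies $t(r)>0$. By continuity, the points $t(r)$, $r\ge r_0$, cover $(0,t(r_0)]$.
\end{proof}

\subsection{Proof of the lemma}
The function $L$ is entire and $0\in\supp f$, so the canonical factorization of $L$ in the right halfplane has no singular inner factor. For a zero $\zeta=\xi+i\eta$ with $\xi>0$ we have
$$\log\left|\frac{w+\bar\zeta}{w-\zeta}\right|=\int_{-\xi}^{\xi}\Re\frac1{w-(s+i\eta)}\,ds.$$
Let $\sigma$ be the sum of the length measures on all the segments $[-\bar\zeta,\zeta]$ and of the measure $-\pi^{-1}\log|L(is)|\,ds$ on the imaginary axis. Then $\sigma$ is positive, is invariant under $\zeta\mapsto-\zeta$, and is supported in $\{|\Im\zeta|\ge c|\Re\zeta|\}$. On each segment the distance to the origin is comparable to $|\eta|$. The Blaschke condition and the convergence of the logarithmic integral thus give
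\begin{equation}\label{sig}
\int\frac{d\sigma(\zeta)}{(1+|\zeta|)^2}<\infty.
\end{equation}
After symmetrization, the factorization reads
\begin{equation}\label{rep}
-\log|L(w)|=\Re\int k(w,\zeta)\,d\sigma(\zeta),\qquad k(w,\zeta):=\frac w{w^2-\zeta^2},
\end{equation}
for $\Re w>0$, $w\notin\supp\sigma$. Define
$$\omega(\rho)=\int\min\left\{1,\frac{\rho^3}{(1+|\zeta|)^3}\right\}\frac{d\sigma(\zeta)}{1+|\zeta|}.$$
This function is increasing, and $\int_0^\infty\rho^{-2}\omega(\rho)\,d\rho$ is $3/2$ times the integral \eqref{sig}.

Let $w=r+ix$ with $|x|\le cr/2$. In this angle $-\log L=\int k\,d\sigma$, because both sides are real on $\R_+$. We have $|w\pm\zeta|\asymp r+|\zeta|$ on $\supp\sigma$, and therefore
$$|k|\lesssim\frac1{r+|\zeta|},\qquad|\partial_wk|\lesssim\frac1{(r+|\zeta|)^2},\qquad|\partial_w^2k|=\left|\frac{2w^3+6w\zeta^2}{(w^2-\zeta^2)^3}\right|\lesssim\frac r{(r+|\zeta|)^4}.$$
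The second estimate shows that $L'(r)/L(r)\to0$. The third gives $|(\log L)''(w)|\lesssim\omega(r)/r^2$, which proves \eqref{local}. Taking real parts, we get \eqref{global} for $|x|\le cr/2$.

Now let $|x|>cr/2$, so that $|x|\asymp\rho$. Write $L=L_1L_2$, where $L_1$ consists of the Blaschke factors and the part of the outer factor that correspond to $|\Im\zeta|\le2\rho$. Formula \eqref{rep} holds for each $L_j$ with the corresponding part of $\sigma$. Since $|L_1|\le1$,
$$\log\left|\frac{L_1(w)}{L_1(r)}\right|\le-\log|L_1(r)|\lesssim\int_{|\Im\zeta|\le2\rho}\frac{d\sigma(\zeta)}{1+|\zeta|}\lesssim\omega(\rho).$$
If $|\Im\zeta|>2\rho$, then $|w|^2\le|\zeta|^2/2$, and
$$k(w,\zeta)=-w\zeta^{-2}+O(\rho^3|\zeta|^{-4}).$$
The number $\beta=\int_{|\Im\zeta|>2\rho}\zeta^{-2}d\sigma$ is real, since $\sigma$ is also invariant under conjugation. Hence both $\log|L_2(w)|$ and $\log|L_2(r)|$ are equal to $\beta r+O(\omega(\rho))$. This proves \eqref{global}. \qed

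\section{Multiples with prescribed signs}

In this section $f$ is an admissible function, and $2a$ is the length of the convex hull of its support.

\subsection{The space $\MM(f)$}
Let $\MM(f)$ be the set of real $\phi\in C_c^\infty(\R)$ such that the quotient $\hat\phi/\hat f$ has finitely many poles in $\C$ and is $O(1)$ as $x\to\pm\infty$. This is a translation invariant real vector space. It contains $f*\nu$ for every real compactly supported measure $\nu$. For a compact interval $K$, let $\MM_K$ be the subspace of functions supported in $K$.

\begin{lem}
If $|K|>2a$, then for every $m\ge0$ the closure of $\MM_K$ in $C^m(K)$ contains all real smooth functions supported in the interior of $K$.
\end{lem}

We postpone the proof to Section 3.2 and first combine the lemma with Proposition 2.2.

\begin{prop}
Let $\beta-\alpha>2a$. Let $q_n$ be monic polynomials of degree $m\ge0$ with real zeros, converging to a polynomial $q$ whose zeros lie in $(\alpha,\beta)$. Then there is a finite dimensional subspace $Y\subset\MM(f)$ which, for every large $n$, contains a function
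$$\phi_n=q_np_n,\qquad p_n>0\ \text{ on }(\alpha,\beta),\qquad p_n=0\ \text{ elsewhere}.$$
In particular ($m=0$), $\MM(f)$ contains a function that is positive on $(\alpha,\beta)$ and zero elsewhere.
\end{prop}

\begin{proof}
By Proposition 2.2 there is $\phi_-\in\MM(f)$, supported in $[\alpha,\beta)$, which is positive immediately to the right of $\alpha$. By reflection there is $\phi_+\in\MM(f)$, supported in $(\alpha,\beta]$, which is positive immediately to the left of $\beta$. For a suitable choice of signs and a small $\delta>0$, the function $\phi_0=\pm\phi_-\pm\phi_+$ satisfies
$$\phi_0q>0\qquad\text{on}\quad(\alpha,\alpha+2\delta]\cup[\beta-2\delta,\beta),$$
and the interval $K=[\alpha+\delta,\beta-\delta]$ is longer than $2a$. Fix a smooth function $p>0$ on $K$ which equals $\phi_0/q$ near the endpoints of $K$.

For $\psi\in C^m(K)$, let $\Pi_n\psi$ and $\Pi\psi$ be the Hermite interpolation polynomials of degree less than $m$ at the zeros of $q_n$ and of $q$. (They are zero if $m=0$.) By Newton's formula, the operators $\Pi_n$ are uniformly bounded and $\Pi_n\psi\to\Pi\psi$. The lemma provides $\psi_1,\dots,\psi_m\in\MM_K$ such that the polynomials $\Pi\psi_j$ are linearly independent.

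Let $\eta>0$. Applying the lemma to $(qp-\phi_0)1_K$, we find $\phi\in\phi_0+\MM_K$ with
$$\|\phi-qp\|_{C^m(K)}<\eta.$$
For large $n$ we have $\Pi_n\phi=\Pi_n(\phi-q_np)=O(\eta)$. Here and below the constants do not depend on $\eta$ or $n$. Hence there are real numbers $c_{nj}=O(\eta)$ such that
$$\phi_n:=\phi-\sum c_{nj}\psi_j$$
satisfies $\Pi_n\phi_n=0$. The function $v=\phi_n-q_np$ has norm $O(\eta)$ in $C^m(K)$, and $\Pi_nv=0$. The remainder formula for interpolation gives
$$|v|\le\frac{\|v^{(m)}\|_\infty}{m!}\,|q_n|\lesssim\eta|q_n|\qquad\text{on }K.$$
So if $\eta$ is small enough, then $\phi_n/q_n>0$ on $K$. Outside $K$ we have $\phi_n=\phi_0$, and $q_n$ has the sign of $q$ on $(\alpha,\beta)\setminus K$. We take $Y$ to be the span of $\phi,\psi_1,\dots,\psi_m$.
\end{proof}

\subsection{Proof of the lemma}
The statement is a form of the completeness of biorthogonal systems, cf.\ \cite{Y}, and the argument is a classical one from the theory of mean periodic functions \cite{Sch}. We may assume that the convex hull of $\supp f$ is $[-a,a]$. Let $F=\hat f$. The first statement of Lemma 2.2, applied at both ends of the support, gives
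\begin{equation}\label{type}
\log|F(iy)|=(a+o(1))|y|,\qquad y\to\pm\infty.
\end{equation}

We first show that a bounded function $u$ on $[-a,a]$ orthogonal to $\MM_{[-a,a]}$ is zero. Denote
$$f_z^-(t)=\int_{-a}^te^{iz(s-t)}f(s)\,ds,\qquad f_z^+(t)=-\int_t^ae^{iz(s-t)}f(s)\,ds,$$
so that $f_z^--f_z^+=e^{-izt}F(z)$. Let $\lambda$ be a zero of $F$ of order greater than $j$. At $z=\lambda$ the derivatives $\partial_z^jf_z^\pm$ coincide. They define a smooth function supported in $[-a,a]$ whose Fourier transform is a constant multiple of $F(z)/(z-\lambda)^{j+1}$. The real and imaginary parts of this function belong to $\MM_{[-a,a]}$. It follows that
$$Q(z)=\frac1{F(z)}\left[\int_{-a}^0uf_z^-\,dt+\int_0^auf_z^+\,dt\right]$$
is entire. In the upper halfplane,
\begin{equation}\label{Q}
Q(z)=\int_{-a}^0u(t)e^{-izt}\,dt+\frac1{F(z)}\int_{-a}^auf_z^+\,dt,
\end{equation}
and both integrals are bounded. Thus $Q$ is of bounded type there, and $Q(iy)\to0$ as $y\to+\infty$ by \eqref{type}. The lower halfplane is symmetric.

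By Krein's theorem, see \cite{Le}, a non-zero entire function of bounded type in both halfplanes has exponential type $\limsup_{|y|\to\infty}|y|^{-1}\log|Q(iy)|$. So $Q$ has zero type. Since it tends to $0$ along a line, $Q\equiv0$. Now \eqref{Q} and \eqref{type} give
$$\left|\int_{-a}^0u(t)e^{yt}\,dt\right|\le e^{-(a+o(1))y},\qquad y\to+\infty,$$
which implies $u=0$ on $(-a,0)$. In the same way $u=0$ on $(0,a)$.

Finally, let $u$ be a functional on $C^m(K)$ that annihilates $\MM_K$. We regard it as a distribution. Let $K'$ be a closed interval of length $2a$ in the interior of $K$. By translation invariance, all sufficiently fine mollifications of $u$ annihilate $\MM_{K'}$, and so they vanish on $K'$. Therefore $u=0$ in the interior of $K$, and the lemma follows from the Hahn--Banach theorem. \qed

\section{Sign changes of exponential sums}

\subsection{Proof of Theorem B}
Convolve $f$ with a smooth probability density of small support, and then apply Lemma 2.1. We get an admissible $f_1$ supported in $(-b,b)$ with $|\hat f_1(x)|\le|\hat f(x)|$ for $|x|\ge1$. Proposition 3.1 gives $\phi\in\MM(f_1)$ which is positive on $(-b,b)$ and zero elsewhere. It remains to multiply $\phi$ by a small constant. \qed

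\subsection{Proof of Theorem C}
We start with a lower bound, valid for every symmetric discrete set:
\begin{equation}\label{low}
|I|<2R(\Lambda)\qquad\Rightarrow\qquad\forall r\quad\exists P\in\TT(\Lambda_r),\quad P>0\text{ on }I.
\end{equation}
Suppose the exponentials with frequencies in $\Lambda_r$ do not span $C(\bar I)$. Then the Fourier transform of some non-zero measure on $\bar I$ vanishes on $\Lambda_r$. Mollify this measure and apply a differential operator with constant coefficients that adds zeros at the finitely many points of $\Lambda\setminus\Lambda_r$. The resulting function contradicts $|I|<2R(\Lambda)$. So some sum with frequencies in $\Lambda_r$ is within $1/2$ of $1$ on $I$, and we take $P$ to be its real part.

This proves (a)$\Rightarrow$(b) and $T(\Lambda_r)\ge2R(\Lambda)$. The implication (c)$\Rightarrow$(b) follows by mollification.

Now let $R(\Lambda)<b<\infty$. There is a smooth $f\ne0$, supported in $(-b,b)$, with $\hat f=0$ on $\Lambda$. Since $\Lambda$ is symmetric, we can take $f$ real. By Lemma 2.1 and Proposition 3.1 there is a smooth $\phi$, positive on $(-b,b)$ and zero elsewhere, such that $\hat\phi=0$ on $\Lambda\setminus\Lambda'$. Here $\Lambda'\subset\Lambda$ is the union of $\Lambda\cap\Gamma_c$ and a finite set.

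For $\lambda=\alpha+i\beta$, let $\mu_\lambda$ be the probability measure on $[0,2\pi/|\alpha|]$ with density proportional to $e^{\beta t}$. Then $\hat\mu_\lambda(\lambda)=0$. By \eqref{sector},
$$\tau_r:=\sum_{\lambda\in\Lambda'_r}\frac{2\pi}{|\Re\lambda|}$$
is finite for every $r\ge0$ and tends to $0$ as $r\to\infty$. The convolution of all $\mu_\lambda$, $\lambda\in\Lambda_r'$, is therefore a probability measure with support $[0,\tau_r]$. Convolving it with $\phi$, we get a smooth function $\phi_r$ such that
\begin{equation}\label{ann}
\phi_r>0\text{ on }(-b,b+\tau_r),\qquad\phi_r=0\text{ elsewhere},\qquad\hat\phi_r=0\text{ on }\Lambda_r.
\end{equation}
Every $P\in\TT(\Lambda_r)$ is orthogonal to all translates of $\phi_r$, so
$$T(\Lambda_r)\le2b+\tau_r.$$
For $r=0$ we obtain (a) and (c). Letting $r\to\infty$ and then $b\to R(\Lambda)$, we obtain the limit formula. \qed

\subsection{Proof of Theorem A}
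If $0\in\Lambda$, then $1\in\TT(\Lambda)$ and $T(\Lambda)=\infty$. Otherwise $\Lambda$ does not meet $\Gamma_c$, and (i) follows from Theorem C and \eqref{BM}. The first statement of (ii) follows from \eqref{low}.

Let $|I|>2\pi D(\Lambda)$. Suppose there are non-zero $P_n\in\TT(\Lambda_{r_n})$, $r_n\to\infty$, with a bounded number of sign changes on $I$. Passing to a subsequence, we may assume that this number is constant and that the points of sign change converge. Choose $[\alpha,\beta]\subset I$, of length greater than $2\pi D(\Lambda)$, so that $\alpha$ and $\beta$ are not among the limits. Let $q_n$ be the monic polynomial with simple zeros at the sign changes of $P_n$ in $(\alpha,\beta)$. Replacing $P_n$ by $-P_n$ if necessary, we have
$$P_nq_n\ge0\qquad\text{on }[\alpha,\beta].$$

By \eqref{BM} and Lemma 2.1, there is an admissible $f$ supported in $(\alpha,\beta)$ with $\hat f=0$ on $\Lambda\setminus\{0\}$. Take $Y$ and $\phi_n=q_np_n$ from Proposition 3.1. Since $Y$ has finite dimension, the Fourier transforms of all its elements vanish on the same set $\Lambda_r$. Hence for large $n$,
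$$0=\int P_n\phi_n=\int_\alpha^\beta P_nq_np_n>0,$$
a contradiction. \qed

\subsection{The role of condition \eqref{sector}}

\begin{prop}
Let $\Lambda$ be symmetric, and let $\alpha_j+i\beta_j\in\Lambda$, $\alpha_j>0$, be points such that the intervals $(\beta_j-\alpha_j,\beta_j+\alpha_j)$ are disjoint. Then
$$T(\Lambda)\ge\log2\cdot\sum\frac1{\alpha_j}.$$
\end{prop}

For example, $\Lambda=\{\pm n+i4^n:n\ge1\}$ has $T(\Lambda)=\infty$, although $R(\Lambda)=0$.

\begin{proof}
We may assume that there are finitely many points. Let $T>T(\Lambda)$. By the separation theorem for convex sets, there is a probability measure $\mu$ on $[0,T]$ with $\hat\mu(\alpha_j+i\beta_j)=0$ for all $j$. The function $\psi(y)=\log\hat\mu(iy)$ is convex, and $-T\le\psi'\le0$.

Let $X,X'$ be independent random variables with law proportional to $e^{-\beta_jt}d\mu(t)$. Then $\mathbb E\cos\alpha_j(X-X')=0$. Since $\cosh s+\cos s\ge2$,
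$$\psi(\beta_j+\alpha_j)+\psi(\beta_j-\alpha_j)-2\psi(\beta_j)=\log\mathbb E\cosh\alpha_j(X-X')\ge\log2.$$
So $\psi'$ increases by at least $(\log2)/\alpha_j$ on the $j$-th interval, and we sum over $j$.
\end{proof}

\subsection{Separated frequencies}
Under a gap condition the best constant can be found with an explicit kernel, which is due to Ingham and Mordell \cite{In}, \cite{Mo}.

\begin{prop}
Let $\Lambda\subset\R\setminus\{0\}$ be symmetric, and suppose the points of $\Lambda\cup\{0\}$ are at least $\gamma$ apart. Then $T(\Lambda)\le2\pi/\gamma$, with equality for $\Lambda=\gamma\Z\setminus\{0\}$.
\end{prop}

\begin{proof}
Let $\gamma=1$, let $\lambda_1<\dots<\lambda_N$ be the positive frequencies of $P\in\TT(\Lambda)$, and let $\nu_j$ be the integer part of $\lambda_j$. Since $1\le\nu_j\le\lambda_j<\nu_{j+1}$, we have
$$S(z):=\prod\frac{1-z^2/\lambda_j^2}{1-z^2/\nu_j^2}=k_0+\sum\frac{k_j\nu_j^2}{\nu_j^2-z^2},\qquad k_0>0,\quad k_j\ge0.$$
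The function $k_0+\sum k_j(1-(-1)^{\nu_j}\cos\nu_jt)$ is positive, and its restriction to $[-\pi,\pi]$ has Fourier transform $2z^{-1}S(z)\sin\pi z$. This vanishes at $\pm\lambda_j$, so $T(\Lambda)\le2\pi$. The case of equality follows from \eqref{low}.
\end{proof}

\section{Effective density of the Dirichlet spectrum}

Here we prove Theorem D and its corollary. Let $N(\mu)$ be the number of eigenvalues of $H$ that are less than $\mu$.

\subsection{Weyl's law in the mean}

\begin{prop}
There are numbers $A_k\to|\Omega|$ and $\epsilon_k\ge0$ with $\sum\epsilon_k<\infty$ such that
\begin{equation}\label{weyl}
\int_0^M\left|N(\mu)-\frac{A_k\mu}{4\pi}\right|d\mu\lesssim\epsilon_kM^2,\qquad M=4^{k+1},\quad k\ge0.
\end{equation}
\end{prop}

The proof is given in Sections 5.2 and 5.3. To derive Theorem D, we use a one-sided Lipschitz bound and a covering argument, as in \cite[Sections 2.1 and 3.2]{MP}.

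Since $N$ is monotone, \eqref{weyl} implies $N(\mu)\sim|\Omega|\mu/4\pi$. The intervals $(2^j,2^{j+1})$ form a long family, so $D(\Sigma(\Omega))\ge|\Omega|/4\pi$.

Conversely, let $d>|\Omega|/4\pi$, and consider disjoint intervals $l$, each containing at least $d|l|$ eigenvalues. Discarding at most one of them, we may assume that they lie in $[0,\infty)$. Fix a large $k$ and take the intervals whose right endpoint is in $(4^{k-1},4^k]$. The function
$$g(\mu)=N(\mu)-A_k\mu/4\pi$$
has an increment $\gtrsim|l|$ across $l$. So either $g\gtrsim|l|$ just after the right endpoint, or $-g\gtrsim|l|$ at the left endpoint. We have $g(0)=0$ and $g'\ge-C$ in the sense of distributions. It follows that $|g|\gtrsim|l|$ on an adjacent subinterval of $[0,M]$ of length $\asymp|l|$, and
$$|l|^2\lesssim\int_{3l\cap[0,M]}|g|,$$
where $3l$ is the concentric interval of triple length.

By Vitali's lemma, we can select intervals $l'$ so that the $3l'$ are disjoint and every $l$ lies in some $9l'$. Then
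$$\sum|l|^2\le81\sum|l'|^2\lesssim\epsilon_kM^2.$$
In particular $|l|=o(M)$ and $\dist(0,l)\asymp M$. Summing over $k$, we see that the family is not long. This proves Theorem D. \qed

\subsection{Good squares}
We decompose $\Omega$ by means of the functions
$$w_k=4^k(H+4^k)^{-1}1_\Omega\in H_0^1(\Omega),\qquad k\in\Z,$$
extended by zero to the plane. (See \cite{DFM} for the use of such landscape functions in counting eigenvalues.) They are smooth and positive in $\Omega$, and satisfy $-\Delta w_k=4^k(1-w_k)$ there. By the maximum principle,
\begin{equation}\label{mono}
0\le w_k\le1,\qquad w_k\le w_{k+1}\le4w_k.
\end{equation}
The ground state inequality $\int|\nabla v|^2\ge\int v^2(-\Delta w_k)/w_k$ takes the form
\begin{equation}\label{hardy}
\int_\Omega\frac{v^2}{w_k}\le\int\left(4^{-k}|\nabla v|^2+v^2\right),\qquad v\in H^1_0(\Omega).
\end{equation}
Denote
$$e_k(Q)=\int_Q\left(4^{-k}|\nabla w_k|^2+w_k(1-w_k)\right),\qquad e_k=e_k(\R^2).$$
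Each of the two terms of $e_k$ equals $\langle4^kH(H+4^k)^{-2}1_\Omega,1_\Omega\rangle$. The spectral theorem gives
\begin{equation}\label{sum}
\sum_{k\in\Z}e_k\lesssim|\Omega|.
\end{equation}

By a $k$-square we mean a dyadic square of side $2^{-k}$. If $\theta$ is the mean of $w_k$ over a $k$-square $Q$, then by Poincar\'e's inequality
\begin{equation}\label{poin}
\theta(1-\theta)|Q|=\int_Qw_k(1-w_k)+\int_Q(w_k-\theta)^2\le e_k(Q).
\end{equation}

Fix $k\ge0$. Call an $m$-square $Q$, $m\le k$, \emph{good} if the mean of $w_m$ over every $k$-square in $Q$ is at least $1/2$. By \eqref{mono}, all $k$-squares in a good square are good. Let $E$ be the union of the good squares, and let $A_k=|E|$. From \eqref{poin} we get
\begin{equation}\label{area}
\int_E(1-w_k)+\int_{\R^2\setminus E}w_k\le2e_k.
\end{equation}
Since $\int w_k\to|\Omega|$, we have $A_k\to|\Omega|$. The maximal good squares form a finite partition $\mathcal G$ of $E$.

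\begin{lem}
The sum of the side lengths of the squares in $\mathcal G$ is $\lesssim2^k\epsilon_k$, where
$$\epsilon_k:=e_k+\sum_{m\le k}2^{m-k}(k-m+1)^2e_{m-1}.$$
\end{lem}

Note that $\sum\epsilon_k<\infty$ by \eqref{sum}.

\begin{proof}
Let $Q\in\mathcal G$ be an $m$-square, and let $Q^*$ be its parent. We claim that
\begin{equation}\label{par}
|Q|\lesssim(k-m+1)^2e_{m-1}(Q^*).
\end{equation}
By \eqref{mono}, the mean of $w_{m-1}$ over $Q^*$ is at least $1/32$. If it is at most $3/4$, then \eqref{par} follows from \eqref{poin}.

Suppose the mean exceeds $3/4$. Since $Q^*$ is not good, it contains a $k$-square over which the mean of $w_{m-1}$ is less than $1/2$. We descend to this square from $Q^*$ in $k-m+1$ dyadic steps. By Poincar\'e's inequality in the plane, each step changes the mean by $O(\|\nabla w_{m-1}\|_{L^2(Q^*)})$. Hence $\int_{Q^*}|\nabla w_{m-1}|^2\gtrsim(k-m+1)^{-2}$, and \eqref{par} holds again.

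The side of $Q$ is $2^m|Q|$, and a parent has four children. The lemma follows by summing \eqref{par}.
\end{proof}

\subsection{Proof of the proposition}
Write $w=w_k$ and $M=4^{k+1}$. For a square of side $\ell$, the Dirichlet and Neumann counting functions are both $\mu\ell^2/4\pi+O(1+\ell\sqrt\mu)$. Let $N_{\mathcal G}$ be the sum of either of them over $\mathcal G$. By the lemma,
\begin{equation}\label{sq}
N_{\mathcal G}(\mu)=\frac{A_k\mu}{4\pi}+O(\epsilon_kM),\qquad0\le\mu\le M.
\end{equation}

\smallskip\noindent\emph{Upper bound.}
There is an absolute constant $\delta>0$ with the following property: if the mean of $w$ over a $k$-square $Q$ is less than $\delta$, then
\begin{equation}\label{empty}
\int_Q|\nabla v|^2\ge M\int_Qv^2,\qquad v\in H^1_0(\Omega).
\end{equation}
To see this, rescale to $k=0$, and suppose that $\int_Qv^2=1$ and $\int_Q|\nabla v|^2<4$. By Sobolev's inequality, $\int_Qv^4\lesssim1$. So there is a fixed cutoff $\chi$, $0\le\chi\le1$, supported inside $Q$, such that $\int(\chi v)^2\ge1/2$. By H\"older's inequality and \eqref{hardy},
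$$\frac18\le\left(\int(\chi v)^2\right)^3\le\int_\Omega\frac{(\chi v)^2}w\cdot\int_Qw\cdot\int_Qv^4\lesssim\delta,$$
which is impossible for small $\delta$.

By \eqref{poin}, there are $O(e_kM)$ $k$-squares outside $E$ with mean at least $\delta$. Each of them has $O(1)$ Neumann eigenvalues below $M$. We apply Neumann bracketing to the partition of the plane into the squares of $\mathcal G$ and the $k$-squares outside $E$. Together with \eqref{sq} and \eqref{empty}, it gives
\begin{equation}\label{up}
N(\mu)\le\frac{A_k\mu}{4\pi}+C\epsilon_kM,\qquad0\le\mu\le M.
\end{equation}

\smallskip\noindent\emph{Lower bound.}
Let $v_j$ be the normalized products of sines that are the Dirichlet eigenfunctions of the squares $Q\in\mathcal G$ with eigenvalues $\mu_j<M$, extended by zero. A square $Q$ carries at most $M|Q|/4\pi$ of them, and $v_j^2\le4/|Q|$. Hence $\sum v_j^2\le M1_E$.

The functions $wv_j$ belong to $H_0^1(\Omega)$. Since $0\le w\le1$, they satisfy Bessel's inequality with constant $1$. Therefore
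$$\int_0^MN(\mu)\,d\mu=\operatorname{tr}(M-H)_+\ge\sum_j\int\left(Mw^2v_j^2-|\nabla(wv_j)|^2\right).$$
Integration by parts gives $\int|\nabla(wv_j)|^2=\int v_j^2(\mu_jw^2+|\nabla w|^2)$. So the last sum is at least
$$\sum_j(M-\mu_j)-M\int_E\left(M(1-w^2)+|\nabla w|^2\right).$$
Using \eqref{sq} for the first term, and \eqref{area} and the definition of $e_k$ for the second, we obtain
$$\int_0^M\left(N(\mu)-\frac{A_k\mu}{4\pi}\right)d\mu\ge-C\epsilon_kM^2.$$
Combined with \eqref{up}, this is \eqref{weyl}. \qed

\subsection{Oscillation of plates}
It remains to prove the corollary of Theorem D. Let $\Lambda$ be the set of points of $\pm\Sigma(\Omega)$. Then $0\notin\Lambda$, and $2R(\Lambda)\le|\Omega|/2$ by \eqref{BM} and Theorem D. By interior regularity, evaluation at $x\in\Omega$ is continuous on $\operatorname{Dom}H$. Thus
$$u(t,x)=\sum_{\lambda\in\Lambda}c_\lambda e^{i\lambda t},$$
and the symmetric partial sums converge uniformly in $t$.

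Suppose $c_\lambda=0$ for $|\lambda|\le r$, which is no restriction if $r=0$. Take $\phi_r$ from \eqref{ann}, and let $T=2b+\tau_r$. The function $u(\cdot,x)$ is orthogonal to every translate $\phi$ of $\phi_r$. If it does not change sign on $\supp\phi$, then it vanishes there. In that case, given $\lambda\in\Lambda_r$, let $j$ be the order of the zero of $\hat\phi$ at $\lambda$. The function with Fourier transform $\hat\phi(z)/(z-\lambda)^j$ is supported in $\supp\phi$, and integrating $u(\cdot,x)$ against it gives $c_\lambda=0$. So $u(\cdot,x)\equiv0$.

The choice $r=0$ proves the first statement. The second follows because $b>R(\Lambda)$ is arbitrary and $\tau_r\to0$. \qed

\end{document}
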